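# Short proofs of the Jung–Kim–Saito–Yoon formulas for the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung, Kim, Saito and Yoon gave a formula for the spectrum of a convenient, non-degenerate surface singularity with simplicial Newton boundary. We prove it by a direct count: below Newton degree 2 the Jacobian relations are independent, and symmetry determines the rest. A second short argument reflects the Newton boundary in the coordinate hyperplanes. It gives, in all dimensions, Steenbrink's formula, the symmetry of the combinatorial polynomials, and the formula for spectral pairs.

## 1. Statements and previous work

Let $n\ge2$ and $f=\sum c_\nu x^\nu\in\mathbb C\{x_1,\dots,x_n\}$ with $f(0)=0$. A *face* is a compact face of the Newton polyhedron $\Gamma_+$, the empty face included. A *facet* is a face of dimension $n-1$. We assume throughout that $f$ is:

- *convenient*: $\Gamma_+$ meets every coordinate axis;
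- *non-degenerate*: for each face $\sigma\neq\emptyset$, with $f_\sigma=\sum_{\nu\in\sigma}c_\nu x^\nu$, the $x_i\partial_if_\sigma$ have no common zero in $(\mathbb C^*)^n$.

The cones $C(\sigma)$ over the faces, with $C(\emptyset)=\{0\}$, subdivide $\mathbb R^n_{\ge0}$. Put $d(\sigma)=\dim C(\sigma)$. Let $k(\sigma)$ be the number of coordinates not identically zero on $C(\sigma)$, and $k(\nu)$ the number of nonzero coordinates of a vector $\nu$. A face is *interior* if $k(\sigma)=n$. Let $N_0$ be the number of interior vertices.

For a facet $F$, let $\ell_F$ be the linear form equal to 1 on $F$. The Newton degree $\varphi=\min_F\ell_F$ on $\mathbb R^n_{\ge0}$ equals $\ell_F$ exactly on $C(F)$.

Call $f$ *simplicial* if every face is a simplex. In that case, with $v$ running over the vertices of $\sigma$, put
$$\operatorname{Box}(\sigma)=\mathbb Z^n\cap\Big\{\sum_v a_vv:0<a_v<1\Big\},\qquad q_\sigma(t)=\sum_{b\in\operatorname{Box}(\sigma)}t^{\varphi(b)}.$$
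Thus $q_\emptyset=1$, and $q_v=\sum_{j=1}^{\delta-1}t^{j/\delta}$ for a vertex $v$ whose coordinates have greatest common divisor $\delta$.

The main theorem is the following.

**Theorem I** ([JKSY, Theorem 1]). *Let $n=3$ and let $f$ be simplicial. Let $\gamma_v$ be the number of two-dimensional faces of $\Gamma_+$, compact or not, containing the vertex $v$. Then*
$$\operatorname{Sp}_f(t)=\sum_{\sigma\text{ interior}}\Big(\sum_{j=0}^{3-d(\sigma)}t^j\Big)q_\sigma(t)+N_0(t+t^2)+\sum_v(\gamma_v-3)\,t\,q_v(t).\tag{1}$$

The first two terms are the $\Gamma$-spectrum of [JKSY], and the last is the defect. We also prove the two general results behind that paper.

**Theorem II** ([St, Theorem 5.7], [JKSY, Theorem 2.1]). *For any $n$, and without assuming $f$ simplicial,*
$$\operatorname{Sp}_f(t)=\sum_\sigma(-1)^{n-d(\sigma)}(1-t)^{k(\sigma)}\sum_{\nu\in C(\sigma)\cap\mathbb Z^n}t^{\varphi(\nu)}.$$

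**Theorem III** ([JKSY, Theorem A], [Sa2, Theorem 2]). *Let $f$ be simplicial, and put*
$$r_\sigma(t)=\sum_{\tau\supseteq\sigma}(-1)^{n-k(\tau)}(t-1)^{k(\tau)-d(\tau)}.$$
*Then $r_\sigma(t)=t^{n-d(\sigma)}r_\sigma(1/t)$. The spectral pairs $(\alpha,w)$, normalized as in [JKSY, §3.2], satisfy*
$$\sum t^\alpha u^w=\sum_\sigma r_\sigma(tu^2)\,q_\sigma(t)\,u^{d(\sigma)-1}.$$

### Previous proofs

Two proofs of Theorem I appear in [JKSY]. Both use the classical facts (F1) and (F2) of §2.

- The detailed proof first establishes Theorem II, using Kouchnirenko's resolution [K] and a filtered residue double complex. It then proves the symmetry of $r_\sigma$ by rescaling the vertices with nearby primes.
- The other, indicated in [JKSY, §§1.5, 3.1], recovers the spectral numbers in $(1,2)$ from Varchenko's formula for the monodromy zeta function [V1].

The $r_\sigma$ are relative local $h$-polynomials, so their symmetry also follows from that theory [S92, KS]. See [LS, AHL] for their Lefschetz properties.

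Formulas for spectral pairs are obtained in [MT, Sta, Sa2, JKSY2] from nearby cycles and the Hodge theory of toric hypersurfaces. These works also reach non-simplicial or non-convenient functions.

### What is new

The statements are known. To my knowledge, the following two proofs are new.

1. **Theorem I is proved in §3** from (F1), (F2), and the fact that $n$ forms in $n$ variables with no nontrivial common zero form a regular sequence. The proof needs no Steenbrink formula, Kouchnirenko resolution, symmetry of $r_\sigma$, or zeta function.
2. **Theorems II and III are proved in §§4–5** by reflection. The graded Jacobian complex is a direct summand of an ordinary Koszul complex, which replaces the residue double complex. Multiplication by $-f$ becomes multiplication by an ample class, so the classical hard Lefschetz theorem replaces the nearby cycle computation.

Section 6 deduces Theorems 2, 4 and 5 of [JKSY]. We do not revisit their Theorem 3, an application of Theorem I to non-isolated singularities. No result of [JKSY] is used.

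The Koszul approach goes back to [K, St]. Decomposition by box points is standard in Ehrhart theory and appears algebraically in [BCS]. Reflecting a Newton polytope into all orthants is familiar from Viro's patchworking. Lefschetz properties of Jacobian rings of Laurent polynomials are studied in [D].

## 2. The Newton filtration

Put $\omega_i=dx_i/x_i$. A germ of a holomorphic $p$-form is uniquely $\sum_{|J|=p}a_J\omega_J$ with $a_J$ divisible by $\prod_{j\in J}x_j$. Its *order* is the least $\varphi(\nu)$ among the monomials $x^\nu$ of the $a_J$. The order filters $Q=\Omega^n/df\wedge\Omega^{n-1}$. Put $B=\operatorname{gr}Q$.

**(F1)** [Sa1, VK] This filtration on $Q$ is the $V$-filtration. In particular, $\operatorname{Sp}_f(t)=\sum_\alpha(\dim B_\alpha)\,t^\alpha$.

**(F2)** [St] $\operatorname{Sp}_f(t)=t^n\operatorname{Sp}_f(1/t)$.

The graded ring $A=\operatorname{gr}\mathbb C\{x\}$ has basis $x^\nu$, $\nu\in\mathbb N^n$, with $\deg x^\nu=\varphi(\nu)$ and
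$$x^\mu x^\nu=\begin{cases}x^{\mu+\nu}&\text{if $\mu,\nu$ lie in a common cone,}\\0&\text{otherwise.}\end{cases}\tag{2}$$
Let $A_J$ be the span of the $x^\nu$ with $\nu_j>0$ for all $j\in J$. Then
$$K^p:=\operatorname{gr}\Omega^p=\bigoplus_{|J|=p}A_J\,\omega_J.$$
The map $df\wedge$ induces the degree-one differential $\theta\wedge$ on $K^\bullet$, where
$$\theta=\sum_i\theta_i\omega_i,\qquad\theta_i=\sum_{\varphi(\nu)=1}c_\nu\nu_i\,x^\nu.$$
By definition, $B$ is $K^n$ modulo the initial forms of the elements of $df\wedge\Omega^{n-1}$.

## 3. Proof of Theorem I

Assume $f$ is simplicial. The first two steps hold for every $n$.

### Step 1. There are no relations in low degree

**Lemma 1.** *If $a_1,\dots,a_n\in A$ are homogeneous of degree $\beta<1$ and $\sum a_i\theta_i=0$, then all $a_i=0$.*

*Proof.* Fix a facet $F$ with vertices $v_1,\dots,v_n$, and put $m=|\det(v_1,\dots,v_n)|$. Every lattice point of $C(F)$ is $\nu=\sum(\lambda_j/m)v_j$ with $\lambda_j\in\mathbb N$. Send such an $x^\nu$ to $y^\lambda$, and every other monomial to zero. By (2), this defines a ring homomorphism
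$$\pi_F:A\to\mathbb C[y_1,\dots,y_n]$$
that multiplies degrees by $m$.

Given $y\in\mathbb C^n\setminus\{0\}$, let $\sigma$ be the face spanned by the $v_j$ with $y_j\ne0$. Choose $z\in\mathbb C^n$ with $\exp(\langle z,v_j\rangle/m)=y_j$ for these $j$. Then
$$\pi_F(\theta_i)(y)=(x_i\partial_if_\sigma)(e^{z_1},\dots,e^{z_n}).\tag{3}$$
By non-degeneracy, the $n$ forms $\pi_F(\theta_i)$ have no nontrivial common zero, so they form a regular sequence. Their relations are therefore generated by the Koszul relations, whose coefficients have degree $m$.

Since $m\beta<m$, we get $\pi_F(a_i)=0$. Thus $a_i$ has no monomial in $C(F)$. These cones cover $\mathbb N^n$, so $a_i=0$. ∎

Let $\eta\in\Omega^{n-1}$ have order $\beta$. If $\beta<1$, the lemma shows that $df\wedge\eta$ has order $\beta+1$ and initial form $\theta\wedge\operatorname{in}(\eta)$. If $\beta\ge1$, then $df\wedge\eta$ has order at least 2. Hence
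$$\dim B_\alpha=\dim K^n_\alpha-\dim K^{n-1}_{\alpha-1}\qquad(\alpha<2).$$

Write $\equiv$ for equality of the coefficients of $t^\alpha$ for all $\alpha<2$. The monomial $x^\nu$ occurs $\binom{k(\nu)}p$ times in $K^p$, so (F1) gives
$$\operatorname{Sp}_f(t)\equiv(1-nt)\sum_{k(\nu)=n}t^{\varphi(\nu)}-t\sum_{k(\nu)=n-1}t^{\varphi(\nu)}.\tag{4}$$

### Step 2. Count

Each $\nu\in\mathbb N^n$ lies in the relative interior of a unique cone $C(\tau)$. Split its coordinates with respect to the vertices $v$ of $\tau$ into fractional and integer parts:
$$\nu=b+\sum_vm_vv,\qquad b\in\operatorname{Box}(\sigma),\quad\sigma\subseteq\tau,\quad m_v\in\mathbb N,\quad m_v\ge1\text{ for }v\notin\sigma.\tag{5}$$
This is a bijection between $\mathbb N^n$ and such data. We have $k(\nu)=k(\tau)$ and $\varphi(\nu)=\varphi(b)+\sum m_v$.

Only the points $b$ and $b+v$ matter in (4). Let $e_\sigma$ be the number of interior faces obtained from $\sigma$ by adding one vertex. For fixed $b\in\operatorname{Box}(\sigma)$, the number of points $b+v$ in (5) with $k(b+v)=n$ is $e_\sigma+d(\sigma)$ if $\sigma$ is interior, and $e_\sigma$ otherwise. Thus $\operatorname{Sp}_f\equiv\sum_\sigma\rho_\sigma q_\sigma$, where
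$$\rho_\sigma=\begin{cases}1+(e_\sigma+d(\sigma)-n)\,t&\text{if }k(\sigma)=n,\\(e_\sigma-1)\,t&\text{if }k(\sigma)=n-1,\\e_\sigma t&\text{if }k(\sigma)\le n-2.\end{cases}\tag{6}$$

### Step 3. Take $n=3$ and use symmetry

Under radial projection, the faces triangulate a triangle, and the non-interior faces form its boundary. An interior vertex $v$ lies in $e_v$ triangles. A boundary vertex lies in $e_v+1$ triangles. It also lies in $3-k(v)$ non-compact two-dimensional faces of $\Gamma_+$, since by convenience these are the intersections of $\Gamma_+$ with the coordinate planes. So (6) reads:

| $\sigma$ | $e_\sigma$ | $\rho_\sigma$ |
|---|---|---|
| triangle | $0$ | $1$ |
| interior edge | $2$ | $1+t$ |
| boundary edge | $1$ | $0$ |
| vertex with $k(v)=3$ | $\gamma_v$ | $1+t+(\gamma_v-3)t$ |
| vertex with $k(v)=2$ | $\gamma_v-2$ | $(\gamma_v-3)t$ |
| vertex with $k(v)=1$ | $\gamma_v-3$ | $(\gamma_v-3)t$ |
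| $\emptyset$ | $N_0$ | $N_0t$ |

Hence the two sides of (1) agree in all exponents less than 2.

The involution $b\mapsto(\sum_vv)-b$ of $\operatorname{Box}(\sigma)$ gives $q_\sigma(t)=t^{d(\sigma)}q_\sigma(1/t)$. So the right side of (1) is invariant under $t^\alpha\mapsto t^{3-\alpha}$. The left side is invariant by (F2). For every $\alpha$, one of $\alpha$ and $3-\alpha$ is less than 2, so the two sides are equal. ∎

This completes the proof of the main theorem. The remaining sections treat higher dimensions and weights.

## 4. Reflection, and the proof of Theorem II

Here $f$ need not be simplicial. We use one standard fact.

**(F3)** For the fan of cones over the faces of a rational $n$-polytope with $0$ in its interior, the ring with basis $x^\nu$, $\nu\in\mathbb Z^n$, and product (2) is Cohen–Macaulay of dimension $n$. This follows from [IR, Theorem 3.2], since boundaries of polytopes are shellable.

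Let $G=\{\pm1\}^n$, generated by the coordinate reflections $s_i$. Write $|\nu|=(|\nu_1|,\dots,|\nu_n|)$. Choose an integer $M$ larger than every coefficient of every $\ell_F$, and put
$$\psi(\nu)=M\sum_i|\nu_i|-\varphi(|\nu|).$$
The linear forms $\ell'_F(\nu)=M\sum\nu_i-\ell_F(\nu)$ have positive coefficients. Therefore $\psi(\nu)=\max_{g,F}\ell'_F(g\nu)$, and the pair $(g,F)$ attains the maximum exactly on $gC(F)$. So the cones $gC(\sigma)$ form the fan $\widehat\Sigma$ over the faces of the polytope $\{\psi\le1\}$, and $\psi$ is strictly convex with respect to this fan.

Let $\widehat A$ be the ring in (F3) for $\widehat\Sigma$, graded by $\varphi(|\nu|)$. Put
$$\widehat\theta_i=\sum_{\nu\in\mathbb Z^n,\ \varphi(|\nu|)=1}c_{|\nu|}\,\nu_i\,x^\nu,$$
and let $\widehat K=\widehat A\otimes\bigwedge(\omega_1,\dots,\omega_n)$ be the Koszul complex with differential $\sum\widehat\theta_i\omega_i\wedge$.

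Let $G$ act on $\widehat A$ by $gx^\nu=x^{g\nu}$. Then $s_i$ negates $\widehat\theta_i$ and fixes the other $\widehat\theta_j$. Let it act on the $\omega_j$ in the same way. This defines an action of $G$ on the complex $\widehat K$.

**Lemma 2.** *Discarding the monomials outside $\mathbb N^n$ gives an isomorphism of complexes $\widehat K^G\cong K$.*

*Proof.* This operation is a ring homomorphism $\widehat A\to A$, because each cone lies in an orthant. It sends $\widehat\theta_i$ to $\theta_i$.

An element $a\omega_J$ is invariant exactly when $a$ is odd under $s_j$ for $j\in J$ and even under the other $s_j$. Such an $a$ is determined by its coefficients on $\mathbb N^n$. These are arbitrary, except that they vanish when $\nu_j=0$ for some $j\in J$. That is the definition of $A_J$. ∎

**Lemma 3.** *We have $H^p(K)=0$ for $p<n$ and $H^n(K)=B$. Consequently $B$ is the subspace of $\widehat A/(\widehat\theta_1,\dots,\widehat\theta_n)$ on which every $s_i$ acts by $-1$.*

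*Proof.* Let $\chi:\widehat A\to\mathbb C$ be an algebra homomorphism. By (2), the $\nu$ with $\chi(x^\nu)\ne0$ are the lattice points of a single cone, and on these monomials $\chi$ is evaluation at a point of $(\mathbb C^*)^n$. After a reflection the cone is $C(\sigma)$, and $\chi(\widehat\theta_i)$ is the value of $x_i\partial_if_\sigma$ at that point.

These values all vanish only when $\sigma=\emptyset$. So the $\widehat\theta_i$ form a homogeneous system of parameters, and hence a regular sequence by (F3). Thus $\widehat K$ is exact below the top, and so is its direct summand $K$.

Now suppose $df\wedge\eta\ne0$ with $\eta\in\Omega^{n-1}$. If $\theta\wedge\operatorname{in}(\eta)=0$, write $\operatorname{in}(\eta)=\theta\wedge\xi$ with $\xi$ homogeneous, and replace $\eta$ by $\eta-df\wedge\xi$. This raises the order of $\eta$ without changing $df\wedge\eta$. The orders are discrete and bounded by that of $df\wedge\eta$, so the process stops. Then $\operatorname{in}(df\wedge\eta)=\theta\wedge\operatorname{in}(\eta)$. Hence $B=K^n/\theta\wedge K^{n-1}$. The last assertion follows from Lemma 2. ∎

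*Proof of Theorem II.* By (F1) and Lemma 3, the spectrum is the graded Euler characteristic of $K$:
$$\operatorname{Sp}_f(t)=\sum_{\nu\in\mathbb N^n}t^{\varphi(\nu)}(-t)^{n-k(\nu)}(1-t)^{k(\nu)}.\tag{7}$$
Expanding $-t=(1-t)-1$ turns this into
$$\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}(1-t)^{|I|}\sum_{\nu\in\mathbb N^I}t^{\varphi(\nu)}.$$
By inclusion–exclusion for a polyhedral subdivision, the indicator function of $\mathbb R^I_{\ge0}$ is $\sum(-1)^{|I|-d(\sigma)}\mathbf 1_{C(\sigma)}$, summed over the faces with coordinate support exactly $I$. Substituting gives the theorem. ∎

## 5. Proof of Theorem III

For the weights we use three more classical facts.

**(F4)** [SS] Multiplication by $f$ on $\operatorname{gr}_VQ$ corresponds, up to a nonzero scalar, to the logarithm of the unipotent monodromy on the Hodge-graded vanishing cohomology. The weight filtration is the monodromy filtration. In our normalization this means the following. Decompose $B$ into homogeneous Jordan chains $a,fa,\dots,f^la$. A chain starting in degree $\alpha$ contributes the pairs
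$$(\alpha+i,\ n-1-l+2i),\qquad0\le i\le l.$$

**(F5)** [V2] Spectral pairs are constant in a family with constant Milnor number.

**(F6)** (Hard Lefschetz [S80, Mc].) Take a complete simplicial rational fan of dimension $D$, a nonzero vector $v$ on each ray, and a strictly convex piecewise linear function $\psi$. Let $H$ be its Stanley–Reisner ring modulo the elements $\sum\lambda(v)x^v$ with $\lambda$ linear. Then $H$ lies in degrees $0,\dots,D$, and
$$\Big(\sum\psi(v)x^v\Big)^{D-2j}:H_j\to H_{D-j}$$
is bijective for $j\le D/2$.

**Reduction to $f=\sum_vx^v$.** This sum over the vertices is non-degenerate, because the vertices of each face are linearly independent. Consider $f_s=(1-s)f+s\sum x^v$ for $s\in\mathbb C$.

By (3), $f_s$ is non-degenerate with polyhedron $\Gamma_+$ exactly when, for every facet $F$, the resultant of its forms $\pi_F(\theta_i)$ is nonzero. These resultants are polynomials in $s$ that do not vanish at $0$ or $1$. Off their finitely many zeros, the Milnor number is constant by Theorem II. By (F5), we may assume $f=\sum x^v$.

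**Splitting by box points.** Now $\widehat\theta_i=\sum v_ix^v$, summed over all reflected vertices. Let $R\subseteq\widehat A$ be the subalgebra generated by these $x^v$. Applying (5) to $\widehat\Sigma$ gives
$$\widehat A=\bigoplus_bRx^b,$$
where $b$ runs over all reflected box points.

For $b\in\operatorname{Box}(\sigma)$, the module $Rx^b$ is the Stanley–Reisner ring of the closed star of $C(\sigma)$ in $\widehat\Sigma$, shifted by $\varphi(b)$. Modulo the $\widehat\theta_i$, we can use $d(\sigma)$ linear relations to eliminate the variables of $\sigma$. What remains is the ring $H_\sigma$ of (F6) for the quotient fan $\widehat\Sigma/C(\sigma)$, which has dimension $D=n-d(\sigma)$.

Each $G$-orbit of box points meets $\mathbb N^n$ exactly once. The stabilizer of $b\in\operatorname{Box}(\sigma)$ is generated by the $s_i$ fixing $\sigma$. Let $H^-_\sigma\subseteq H_\sigma$ be the subspace on which all these $s_i$ act by $-1$. Lemma 3 gives
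$$B\cong\bigoplus_\sigma\ \bigoplus_{b\in\operatorname{Box}(\sigma)}H_\sigma^-\,x^b,\tag{8}$$
compatibly with multiplication by $G$-invariant elements of $R$.

**Multiplication by $f$.** The element $L=\sum\psi(v)x^v\in R$ is $G$-invariant. Its image in $A$ is $M\sum_i\theta_i-f$. Each $\theta_i$ annihilates $B$, because $x_i\partial_if$ annihilates $Q$. So $L$ acts on $B$ as $-f$.

Subtract from $\psi$ a linear function agreeing with it on $C(\sigma)$. This does not change the class of $L$ in $H_\sigma$, and it gives a strictly convex function on the quotient fan. Thus (F6) applies to $L$ on $H_\sigma$. Since $L$ commutes with the reflections, the same bijections hold on the direct summand $H^-_\sigma$.

Every Jordan chain in $H_\sigma^-$ therefore runs from some degree $j$ to degree $D-j$. By (F4), its element of degree $i$ contributes the pair
$$\big(\varphi(b)+i,\ n-1-(D-2j)+2(i-j)\big)=\big(\varphi(b)+i,\ d(\sigma)-1+2i\big).$$
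If $h_\sigma$ is the Hilbert series of $H^-_\sigma$, we have proved
$$h_\sigma(t)=t^Dh_\sigma(1/t),\qquad\sum t^\alpha u^w=\sum_\sigma h_\sigma(tu^2)\,q_\sigma(t)\,u^{d(\sigma)-1}.$$

**Identification of $h_\sigma$.** The complex $K$ also splits by box points, compatibly with (8). Restrict the Euler characteristic (7) to one $b$, and sum the geometric series given by (5):
$$h_\sigma(t)=\sum_{\tau\supseteq\sigma}t^{d(\tau)-d(\sigma)}(-t)^{n-k(\tau)}(1-t)^{k(\tau)-d(\tau)}=t^Dr_\sigma(1/t).\tag{9}$$
The symmetry of $h_\sigma$ gives $h_\sigma=r_\sigma$, which proves Theorem III. ∎

## 6. Spectral pairs in three and four variables

By (9), we have $r_\sigma\equiv\rho_\sigma$. So (6) and symmetry determine $r_\sigma$ whenever $n-d(\sigma)\le3$.

For $n=3$, the table in §3 shows that $r_\sigma$ is the coefficient of $q_\sigma$ displayed in (1). Theorem III then becomes [JKSY, Theorem 2].

For $n=4$, write $r_\sigma=r_\sigma^\Gamma+r_\sigma^{\rm Def}$. Here $r^\Gamma_\sigma$ is $\sum_{j=0}^{4-d(\sigma)}t^j$ for interior $\sigma$, is $N_0(t+t^2+t^3)$ for $\sigma=\emptyset$, and is zero otherwise. By (6), $r^{\rm Def}_\sigma$ vanishes for triangles and tetrahedra. It equals $\varepsilon_\sigma t$ for edges and $\varepsilon_\sigma(t+t^2)$ for vertices, where
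$$\varepsilon_\sigma=\begin{cases}e_\sigma+d(\sigma)-5&\text{if }k(\sigma)=4,\\e_\sigma-1&\text{if }k(\sigma)=3,\\e_\sigma&\text{if }k(\sigma)\le2.\end{cases}$$

Let $\gamma_\sigma$ count the three-dimensional faces of $\Gamma_+$, compact or not, containing an edge $\sigma$. As in §3, it equals $e_\sigma$ if $\sigma$ is interior, and $e_\sigma+1+(4-k(\sigma))$ otherwise. Hence $\varepsilon_\sigma=\gamma_\sigma-3$ for edges.

Finally, let $N_1$ count the interior edges and $N_0'$ the vertices with $k(v)=3$. By (9), the coefficient of $t^2$ in $r_\emptyset$ is $N_1-3N_0-N_0'$. Hence
$$r^{\rm Def}_\emptyset=(N_1-4N_0-N_0')\,t^2.$$
Substituting into Theorem III gives [JKSY, Theorem 5], and setting $u=1$ gives [JKSY, Theorem 4].

## References

- [AHL] O. Amini, J. Huh, M. Larson, *A decomposition theorem for Lefschetz modules*, arXiv:2511.02026.
- [BCS] L. Borisov, L. Chen, G. Smith, *The orbifold Chow ring of toric Deligne–Mumford stacks*, J. Amer. Math. Soc. 18 (2005).
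- [D] A. Douai, *Hard Lefschetz properties and distribution of spectra in singularity theory and Ehrhart theory*, arXiv:1910.02697.
- [IR] B. Ichim, T. Römer, *On toric face rings*, J. Pure Appl. Algebra 210 (2007).
- [JKSY] S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon, *Spectrum of non-degenerate functions with simplicial Newton polytopes*, arXiv:1911.09465. Numbering follows the version with this title.
- [JKSY2] The same authors, *Spectral pairs of Newton non-degenerate polynomials with isolated singularities*, arXiv:2611.03464.
- [K] A. G. Kouchnirenko, *Polyèdres de Newton et nombres de Milnor*, Invent. Math. 32 (1976).
- [KS] E. Katz, A. Stapledon, *Local h-polynomials, invariants of subdivisions, and mixed Ehrhart theory*, Adv. Math. 286 (2016).
- [LS] M. Larson, A. Stapledon, *Lefschetz properties of local face modules*, arXiv:2504.02038.
- [Mc] P. McMullen, *On simple polytopes*, Invent. Math. 113 (1993).
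- [MT] Y. Matsui, K. Takeuchi, *Motivic Milnor fibers and Jordan normal forms of Milnor monodromies*, Publ. RIMS 50 (2014).
- [S80] R. Stanley, *The number of faces of a simplicial convex polytope*, Adv. Math. 35 (1980).
- [S92] R. Stanley, *Subdivisions and local h-vectors*, J. Amer. Math. Soc. 5 (1992).
- [Sa1] M. Saito, *Exponents and Newton polyhedra of isolated hypersurface singularities*, Math. Ann. 281 (1988).
- [Sa2] M. Saito, *Descent of nearby cycle formula for Newton non-degenerate functions*, arXiv:2004.12367.
- [SS] J. Scherk, J. Steenbrink, *On the mixed Hodge structure on the cohomology of the Milnor fibre*, Math. Ann. 271 (1985).
- [St] J. Steenbrink, *Mixed Hodge structure on the vanishing cohomology*, in Real and Complex Singularities (Oslo, 1976), 1977.
- [Sta] A. Stapledon, *Formulas for monodromy*, Res. Math. Sci. 4 (2017).
- [V1] A. N. Varchenko, *Zeta-function of monodromy and Newton's diagram*, Invent. Math. 37 (1976).
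- [V2] A. N. Varchenko, *The complex exponent of a singularity does not change along strata μ = const*, Funct. Anal. Appl. 16 (1982).
- [VK] A. N. Varchenko, A. G. Khovanskii, *Asymptotics of integrals over vanishing cycles and the Newton polyhedron*, Soviet Math. Dokl. 32 (1985).
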